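\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,parskip,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The sizes of pairwise incomparable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1928 Sperner showed that $2^{[n]}$ contains at most $W_n=\binom{n}{\lfloor n/2\rfloor}$ pairwise incomparable sets, and in 1973 Seymour bounded the sizes of two incomparable families. We determine asymptotically which sizes $m_1,\dots,m_k$ are possible for any number of pairwise incomparable families, provided that each $m_i$ is at most $2^{n-\omega(\sqrt n)}$. Such families exist if $\sum_i m_i\log_2(2^n/m_i)\le(1-\eta)nW_n$, and do not exist if this sum is at least $(1+\eta)nW_n$, for any fixed $\eta>0$ and large $n$. We also show that pairwise incomparable families, each of size at most $2^d$ or each of diameter at most $d$, have maximum total size $(1+o(1))\frac{n}{n-d}W_n$ whenever $n-d=\omega(\sqrt n)$. For size, this answers a question of Galliano and Kang asymptotically in the whole range where the answer is $o(2^n)$. For diameter, it joins Sperner's theorem ($d=0$) to the recently proved conjecture of Hilton ($d=n-1$).
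\end{abstract}

\section{Introduction}

We say that $\cA_1,\dots,\cA_k\subseteq 2^{[n]}$ are \emph{pairwise incomparable} if no member of one family is a subset of a member of another. In particular such families are disjoint. Throughout, logarithms are to base $2$ and
\[
W_n=\binom{n}{\lfloor n/2\rfloor}=(1+o(1))\sqrt{\frac{2}{\pi n}}\;2^n .
\]
The basic problem is to decide which sizes $|\cA_1|,\dots,|\cA_k|$ can occur. When every family consists of one set, Sperner's theorem \cite{Sperner} gives the answer: we need exactly that $k\le W_n$.

Much of the later work concerns a few large families. Seymour \cite{Seymour} proved that $|\cA_1|^{1/2}+|\cA_2|^{1/2}\le 2^{n/2}$, and Ahlswede and Zhang \cite{AZcloud} studied the general notion under the name of cloud-antichains. Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS} asked for
\[
\pi(n,k)=\max\Big\{\prod_{i=1}^k|\cA_i| : \cA_1,\dots,\cA_k\subseteq 2^{[n]}\text{ are pairwise incomparable}\Big\}.
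\]
Behague, Kuperus, Morrison and Wright \cite{BKMW} showed that $\pi(n,k)\ge(2^n/ek)^k$ when $n$ is large in terms of $k$, and that $\pi(n,k)\le(1+1/k)(2^n/2k)^k$. A further restriction on the densities of the families follows from a correlation inequality of Gladkov \cite{Gladkov}.

A second line of work bounds the total size when each family is restricted in some way. A family is \emph{uncomplemented} if it never contains both a set and its complement. Hilton \cite{Hilton} proved in 1976 that two incomparable uncomplemented families have total size at most $2^{n-1}$, and conjectured the same for any number of families. This was recently proved by B\"ottcher, Noohi, Skokan and Talbot \cite{BNST} and by Peng, Yan and Zhao \cite{PYZ}.

At the other extreme, the families may be required to be small. Katona and Tarj\'an \cite{KT} solved the case of families with at most two members. Dove and Griggs \cite{DG} and Katona and Nagy \cite{KN} found the asymptotic answer when every family is a copy of a fixed poset. Galliano and Kang \cite{GK} asked for the maximum total size when every family has at most $t$ members. Equivalently, they asked how large a family can be if every component of its comparability graph has at most $t$ vertices. They proved that the answer is $(1+o(1))W_n$ when $\log t=o(n/\log n)$.

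Our main result, proved in Section~\ref{sec:main}, shows that for arbitrary sequences of sizes the basic problem is governed by a single inequality.

\begin{theorem}\label{main}
Let $m_1,\dots,m_k$ be positive integers, each at most $2^n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If there are pairwise incomparable families $\cA_1,\dots,\cA_k\subseteq2^{[n]}$ with $|\cA_i|=m_i$, then
\[
\sum_{i=1}^k m_i\log\frac{2^n}{m_i}\le (n+1)W_n+2^{n+1}.
\]
\item For every $\eta>0$ there is a constant $C$, depending only on $\eta$, such that these families exist whenever
\[
\sum_{i=1}^k m_i\Big(\log\frac{2^n}{m_i}+C\sqrt n\Big)\le(1-\eta)\,nW_n .
\]
Moreover, they can be chosen to be uncomplemented.
\end{enumerate}
\end{theorem}

If $\max_i m_i\le2^{n-\omega(\sqrt n)}$, then the term $C\sqrt n$ is negligible, and the two parts match up to a factor $1+o(1)$. Thus a set in a family of size $m$ has a price of $\log(2^n/m)$, and the total budget is $nW_n$. Sperner's theorem corresponds to the case in which every set has price $n$. The term $C\sqrt n$ cannot be replaced by $o(\sqrt n)$, as the condition in (b) would then allow $\sum_i m_i>2^n$.

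We next turn to problems of Hilton's type. For an integer $0\le d<n$, consider the maximum of $\sum_i|\cA_i|$ over all $k$ and all pairwise incomparable $\cA_1,\dots,\cA_k\subseteq2^{[n]}$. We denote this maximum by
\begin{itemize}
\item $L(n,d)$ if we require that $|\cA_i|\le2^d$ for every $i$;
\item $H(n,d)$ if we require that $|A\triangle B|\le d$ for every $i$ and all $A,B\in\cA_i$;
\item $I(n,d)$ if we require that $|A\cap B|\ge(n-d)/2$ for every $i$ and all $A,B\in\cA_i$.
\end{itemize}
Determining $L(n,d)$ is the problem of Galliano and Kang. Sperner's theorem says that $H(n,0)=W_n$, and Hilton's conjecture says that $H(n,n-1)=2^{n-1}$. We prove the following in Section~\ref{sec:diam}.

\begin{theorem}\label{three}
Let $d=d(n)$ be an integer with $0\le d<n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(n-d)/\sqrt n\to\infty$, then each of $L(n,d)$, $H(n,d)$ and $I(n,d)$ is equal to
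\[
(1+o(1))\,\frac{n}{n-d}\,W_n .
\]
\item If $n-d=O(\sqrt n)$, then each of them is $\Theta(2^n)$. If $n-d=o(\sqrt n)$, then $H(n,d)$ and $I(n,d)$ are both $(1+o(1))2^{n-1}$.
\end{enumerate}
\end{theorem}

The last sentence of (b) is an immediate consequence of Hilton's conjecture, and is included to complete the picture. Part (a) shows that, for fixed $\lambda>1$, every family of $\lambda W_n$ sets has a component of size at least $2^{(1-1/\lambda-o(1))n}$ in its comparability graph, and that this exponent is best possible.

The obvious construction for $L(n,d)$ and $H(n,d)$ is the product of $2^{[d]}$ with a middle layer on the other $n-d$ elements. It is optimal for $L(n,0)$ and $L(n,1)$, but its size is only about $\sqrt{n/(n-d)}\,W_n$. So for large $d$ it is far from optimal.

Finally, in Section~\ref{sec:prod} we solve the product problem when there are many families.

\begin{theorem}\label{prod}
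If $(\log k)/\sqrt n\to\infty$ and $k=o(W_n)$, then
\[
\pi(n,k)^{1/k}=(1+o(1))\,\frac{nW_n}{k\log k}.
\]
\end{theorem}

Our upper bounds are short. They combine isoperimetric inequalities with a count of edges along a random chain, of the kind used by O'Neil \cite{ONeil} and by Ahlswede and Zhang \cite{AZ}. The main point is that nothing is lost in this argument, which we show by a random construction. The idea of keeping the sets for which exactly one of many monotone events holds is used in \cite{BKMW}, and the use of random overlapping blocks goes back to Talagrand \cite{Tal}. The way we stack constructions on different levels resembles the packings in \cite{DG,KN}.

\section{Preliminaries}

We view $2^{[n]}$ as the vertex set of the cube $Q_n$, in which two sets are adjacent if they differ in one element. For $\cA\subseteq2^{[n]}$ we write $\partial\cA$ for the set of edges of $Q_n$ with exactly one end in $\cA$. If $\cA$ is non-empty, we let $\diam\cA=\max\{|A\triangle B|:A,B\in\cA\}$. Following \cite{BNST}, the \emph{convex expansion} of $\cA$ is
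\[
\con(\cA)=\{X: A\subseteq X\subseteq B\text{ for some }A,B\in\cA\},
\]
and $\cA$ is \emph{convex} if $\con(\cA)=\cA$. The family $\con(\cA)$ is convex and contains $\cA$. If some families are pairwise incomparable then so are their convex expansions: a containment $X\subseteq Y$ with $X\in\con(\cA_i)$ and $Y\in\con(\cA_j)$ extends to $A\subseteq X\subseteq Y\subseteq B$ with $A\in\cA_i$ and $B\in\cA_j$.

We use three known results. The first is the edge-isoperimetric inequality for the cube, see \cite{Harper,Hart}.

\begin{theorem}\label{iso}
Every non-empty $\cC\subseteq2^{[n]}$ satisfies $|\partial\cC|\ge|\cC|\log(2^n/|\cC|)$.
\end{theorem}

Leader and Long \cite{LL} proved that a subgraph of $Q_n$ with average degree $x$ contains a path of length at least $x$ whose edges all have different directions. The subgraph induced by $\cC$ has average degree $n-|\partial\cC|/|\cC|$, so their theorem gives the following.

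\begin{theorem}\label{geo}
Every non-empty $\cC\subseteq2^{[n]}$ satisfies $|\partial\cC|\ge|\cC|\,(n-\diam\cC)$.
\end{theorem}

The third is Hilton's conjecture \cite{BNST,PYZ}, which we need only for Theorem~\ref{three}(b).

\begin{theorem}\label{hilton}
Pairwise incomparable uncomplemented families in $2^{[n]}$ have total size at most $2^{n-1}$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We begin with the source of the budget $nW_n$.

\begin{lemma}\label{budget}
If $\cC_1,\dots,\cC_k\subseteq2^{[n]}$ are convex and pairwise incomparable, then
\[
\sum_{i=1}^k|\partial\cC_i|\le2\lceil n/2\rceil W_n\le(n+1)W_n .
\]
\end{lemma}

\begin{proof}
No edge of $Q_n$ joins two different families, so the sets $\partial\cC_i$ are disjoint. A maximal chain in $2^{[n]}$ meets at most one of the families, and by convexity it meets that family in consecutive sets. It therefore uses at most two edges of $\bigcup_i\partial\cC_i$.

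A uniformly random maximal chain uses a given edge between levels $j$ and $j+1$ with probability $1/\big(n\binom{n-1}{j}\big)$, and
\[
n\binom{n-1}{j}\le nW_{n-1}=\lceil n/2\rceil W_n .
\]
Taking the expected number of edges of $\bigcup_i\partial\cC_i$ on the chain gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\cC_i=\con(\cA_i)$ and $\varphi(x)=x\log(2^n/x)$. The function $\varphi$ is increasing on $(0,2^n/e]$ and is less than $2^n$ on $(0,2^n]$. The $\cC_i$ are disjoint, so at most two of them have more than $2^n/e$ members. For every other $i$, Theorem~\ref{iso} gives $\varphi(m_i)\le\varphi(|\cC_i|)\le|\partial\cC_i|$. By Lemma~\ref{budget},
\begin{equation}\label{eq:upper}
\sum_{i\,:\,|\cC_i|\le2^n/e}\varphi(m_i)\le2\lceil n/2\rceil W_n .
\end{equation}
The remaining indices contribute less than $2^{n+1}$.
\end{proof}

This proof suggests what a matching construction should look like. The families should be isoperimetrically close to subcubes, and almost every maximal chain should pass through one of them within $o(\sqrt n)$ levels of the middle.

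Fix a set $R$ of size $s$ and a threshold $\theta$ near $s/2$. The sets $X$ with $|X\cap R|=\theta$ form pairwise incomparable subcubes, and every maximal chain passes through one of these, typically staying for about $n/s$ steps. However, the level at which this happens varies too much from chain to chain. We correct this by taking many random sets $R$ and using whichever reaches the threshold first. If $\theta$ is slightly above $s/2$, this concentrates the level while hardly shortening the stay.

\begin{lemma}\label{pieces}
For every $\eps\in(0,1/10]$ there is a constant $K=K(\eps)\ge1$ such that the following holds for all sufficiently large $n$. Let $s$ be an integer with $\sqrt n\le s\le(1-\eps)n$, and let $J$ be a set of $\lceil Kn/s\rceil$ consecutive integers contained in $[n/2-\eps\sqrt n,\,n/2+\eps\sqrt n]$. Then there are pairwise incomparable families in $2^{[n]}$, which we call \emph{pieces}, such that
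\begin{enumerate}[label=\textup{(\roman*)}]
\item every member $X$ of a piece has $|X|\in J$;
\item every piece is contained in a subcube $\{X:X\cap R=T\}$ with $|R|=s$ and $|T|\ge s/2$;
\item the total size of the pieces is at least $(1-4\eps)\frac ns W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\delta=\frac{\eps^2}{10},\qquad K=\frac3\delta\log\frac1\eps,\qquad
\theta=\Big\lceil\frac{(1+\delta)s}{2}\Big\rceil,\qquad d=n-s,
\]
and write $J=\{a,a+1,\dots,b-1\}$. In this proof $\eps$ is fixed, and all estimates are uniform in $s$ and in $j\in J$.

Let
\[
p_j(i)=\binom si\binom{d}{j-i}\Big/\binom nj
\qquad\text{and}\qquad
F_j=\sum_{i\ge\theta}p_j(i).
\]
Thus $p_j(i)$ is the probability that $|X\cap R|=i$ when $X$ is a $j$-set, $R$ is an $s$-set, and one of the two is chosen uniformly at random. We have $d\ge\eps n$ and $\delta s\le d/100$, and for $j\in J$,
\[
j-\theta=\frac{d-\delta s}{2}+O(\sqrt n).
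\]
Hence $0<j-\theta<d$. Since also $\theta\le s$, we get $p_j(\theta)>0$ for $j\in J$.

We first estimate how fast $F_j$ grows. Whenever $p_j(i)>0$,
\begin{equation}\label{eq:ratio}
\frac{p_{j+1}(i)}{p_j(i)}=\frac{(j+1)(d-j+i)}{(n-j)(j+1-i)},
\end{equation}
and this expression is increasing in $i$. Let $\rho_j$ be its value at $i=\theta$. For $j\in J$, using $s\ge\sqrt n$, we get
\[
\rho_j-1=\frac{\theta(n+1)-s(j+1)}{(n-j)(j+1-\theta)}
=\frac{\delta sn/2+O(s\sqrt n)}{(1+o(1))\,n(d-\delta s)/4}
=(1+o(1))\frac{2\delta s}{d-\delta s}.
\]
Since $0.99\,\eps n\le d-\delta s\le n$, it follows that for large $n$,
\begin{equation}\label{eq:rho}
1+\frac{\delta s}{n}\le\rho_j\le1+\frac\eps2 .
\end{equation}
By \eqref{eq:ratio} we have $F_{j+1}\ge\rho_jF_j$. As $1+x\ge2^x$ for $x\in[0,1]$, this gives
\[
F_b\ge\Big(1+\frac{\delta s}n\Big)^{Kn/s}F_a\ge2^{\delta K}F_a=\eps^{-3}F_a .
\]
In particular $0<F_a\le\eps^3$. Let $M=\lfloor\eps/F_a\rfloor$, so that $M\ge\eps/(2F_a)$. Then $MF_a\le\eps$ and $MF_b\ge1/(2\eps^2)\ge1/\eps$, and so
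\begin{equation}\label{eq:ends}
(1-F_a)^M-(1-F_b)^M\ge1-\eps-e^{-1/\eps}\ge1-2\eps .
\end{equation}

Next we compare $p_j(\theta)$ with the increments of $F_j$. Fix an $s$-set $R$, choose a uniformly random $(j+1)$-set $Y$, and delete a uniformly random element of $Y$ to obtain $X$. We have $|X\cap R|<\theta\le|Y\cap R|$ exactly when $|Y\cap R|=\theta$ and the deleted element lies in $R$. Therefore
\[
F_{j+1}-F_j=\frac{\theta}{j+1}\,p_{j+1}(\theta)=\frac{\theta\rho_j}{j+1}\,p_j(\theta).
\]
For $j\in J$ we have $\theta/(j+1)=(1+o(1))(1+\delta)s/n$. Together with \eqref{eq:rho}, this shows that for large $n$,
\begin{equation}\label{eq:stay}
p_j(\theta)\ge(1-\eps)\frac ns\,(F_{j+1}-F_j).
\end{equation}

We can now define the pieces. Choose $s$-sets $R_1,\dots,R_M\subseteq[n]$ independently and uniformly at random. For $\ell\in[M]$ and $T\subseteq R_\ell$ with $|T|=\theta$, let
\[
\cP_{\ell,T}=\big\{X\subseteq[n]:\ |X|\in J,\ \ X\cap R_\ell=T,\ \ |X\cap R_h|<\theta\text{ for all }h\ne\ell\big\}.
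\]
Properties (i) and (ii) are clear. Suppose that $X\in\cP_{\ell,T}$ and $X'\in\cP_{\ell',T'}$ satisfy $X\subseteq X'$. Then $|X'\cap R_\ell|\ge\theta$, which forces $\ell'=\ell$. It follows that $T\subseteq T'$, and so $T=T'$. Hence the pieces are pairwise incomparable.

A fixed set of size $j\in J$ lies in some piece with probability $Mp_j(\theta)(1-F_j)^{M-1}$. By \eqref{eq:stay} and the inequality $M(x-y)x^{M-1}\ge x^M-y^M$ for $x\ge y\ge0$, this probability is at least
\[
(1-\eps)\frac ns\Big((1-F_j)^M-(1-F_{j+1})^M\Big).
\]
By Stirling's formula, for $j\in J$ and large $n$,
\begin{equation}\label{eq:level}
\binom nj\ge\big(e^{-2\eps^2}-o(1)\big)W_n\ge(1-\eps)W_n .
\end{equation}
On summing over $j\in J$, the differences telescope. By \eqref{eq:ends}, the expected total size of the pieces is at least
\[
(1-\eps)^2(1-2\eps)\frac nsW_n\ge(1-4\eps)\frac nsW_n .
\]
So some choice of $R_1,\dots,R_M$ satisfies (iii).
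\end{proof}

To obtain families of many different sizes, we run Lemma~\ref{pieces} for several values of $s$ at once. A few extra coordinates decide which value is used, and the different constructions are placed on different levels. Families of the exact sizes required are then assembled from the pieces.

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $\eta\le4/5$. Let $\eps=\eta/8$, take $K=K(\eps)$ from Lemma~\ref{pieces}, and put $C_0=8K/\eps^2$ and $C=C_0+1$. It is enough to treat large $n$, since by increasing $C$ afterwards we can make the hypothesis fail for any finite set of values of $n$.

Let $r=\lceil\log n\rceil$, $N=n-r$ and $Z=[n]\setminus[N]$. Note that $W_n\le2^rW_N$. Write $s_i=\log(2^n/m_i)$.

We first sort the indices. Call $i$ \emph{small} if $s_i\ge(1-3\eps)n$. For $\ell\ge0$ let $\sigma_\ell=\lceil(1+\eps)^\ell C_0\sqrt n\rceil$. If $i$ is not small, its \emph{type} is the least $\ell$ with $\sigma_\ell\ge s_i+\log(1/\eps)$. If $i$ has type $\ell$, then by the minimality of $\ell$,
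\begin{equation}\label{eq:type}
2^{n-\sigma_\ell}\le\eps m_i
\qquad\text{and}\qquad
\sqrt N\le\sigma_\ell\le(1+\eps)(s_i+C\sqrt n)\le(1-\eps)N .
\end{equation}
Only $O(\log n)$ types occur, and from now on $\ell$ ranges over these. Let $D_\ell$ be the sum of the $m_i$ of type $\ell$, and let $D_*$ be the sum of the $m_i$ with $i$ small. Put
\[
h_\ell=\bigg\lceil\frac{(1+\eps)\sigma_\ell D_\ell}{(1-4\eps)NW_N}\bigg\rceil
\qquad\text{and}\qquad
h_*=\bigg\lceil\frac{D_*}{(1-\eps)W_N}\bigg\rceil .
\]
For small $i$ we have $m_i/(1-\eps)\le m_is_i/((1-4\eps)N)$. Using this, \eqref{eq:type} and the hypothesis, we get
\begin{align*}
h_*+\sum_\ell h_\ell
&\le\frac{(1+\eps)^2}{(1-4\eps)NW_N}\sum_{i=1}^km_i(s_i+C\sqrt n)+O(\log n)\\
&\le\frac{(1+\eps)^2(1-8\eps)}{1-4\eps}\cdot\frac nN\,2^r+O(\log n)
\le(1-\eps)\frac nN\,2^r+O(\log n)\le2^r .
\end{align*}

List the subsets of $Z$ in order of non-decreasing size. Split the first $h_*$ sets in the list according to their size, into at most $r+1$ \emph{small groups}. From the sets that follow, form one group of $h_\ell$ consecutive sets for each type $\ell$. The last display shows that there are enough sets to do this.

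We give each group an interval of integers. A small group gets a single integer, and the group of type $\ell$ gets $\lceil KN/\sigma_\ell\rceil$ integers. The total number needed is at most
\[
\frac{K\sqrt n}{C_0}\sum_{q\ge0}(1+\eps)^{-q}+O(\log n)\le\frac\eps4\sqrt n+O(\log n).
\]
We can therefore choose the intervals to be disjoint and contained in $(n/2,\,N/2+\eps\sqrt N]$, with earlier groups receiving \emph{higher} intervals.

We now define pieces in $2^{[n]}$. Let $\cS$ be a group, with interval $J$.
\begin{itemize}
\item If $\cS$ is a small group and $J=\{j\}$, then each set $X\cup S$ with $X\subseteq[N]$, $|X|=j$ and $S\in\cS$ is a piece on its own.
\item If $\cS$ has type $\ell$, apply Lemma~\ref{pieces} in $2^{[N]}$ with $s=\sigma_\ell$ and the interval $J$. Each resulting family $\cP$ gives a piece $\{X\cup S:X\in\cP,\ S\in\cS\}$ of type $\ell$.
\end{itemize}
These pieces are pairwise incomparable. Indeed, suppose that $X\cup S\subseteq X'\cup S'$, where both sets belong to pieces. As $S\subseteq S'$, the group of $S$ is no later than the group of $S'$. If it were strictly earlier we would have $|X|>|X'|$, which is impossible, so the groups are the same. If this group is small, then $|X|=|X'|$ and $|S|=|S'|$, and the two sets are equal. Otherwise $X\subseteq X'$ implies that $X$ and $X'$ lie in the same family $\cP$. In both cases the two sets lie in the same piece.

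By \eqref{eq:level} with $N$ in place of $n$, there are at least $h_*(1-\eps)W_N\ge D_*$ pieces from small groups. For each small $i$ we let $\cA_i$ consist of $m_i$ of these sets, using no set twice.

The pieces of type $\ell$ have total size at least
\[
h_\ell(1-4\eps)\frac{N}{\sigma_\ell}W_N\ge(1+\eps)D_\ell ,
\]
and each has at most $2^{N-\sigma_\ell}\cdot2^r=2^{n-\sigma_\ell}$ members. For each $i$ of type $\ell$ in turn, take unused pieces of type $\ell$ until their union has at least $m_i$ members, and let $\cA_i$ consist of $m_i$ of these members. By \eqref{eq:type} this uses pieces of total size at most $(1+\eps)m_i$, so the supply does not run out.

No piece is shared between two of the $\cA_i$, so these families are pairwise incomparable. Every set used has more than $n/2$ elements, so they are also uncomplemented.
\end{proof}

\section{Proof of Theorem \ref{three}}\label{sec:diam}

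Throughout this section we write $s=n-d$. Lemma~\ref{pieces} will give all three lower bounds at once, and the upper bound on $L(n,d)$ will follow from \eqref{eq:upper}. For $H(n,d)$ and $I(n,d)$ there is one further difficulty, which is that convex expansion can increase the diameter of a family. The next lemma deals with this by discarding the sets that are far from the middle layer.

\begin{lemma}\label{window}
If $0<u<s/6$, then
\[
\max\{H(n,d),I(n,d)\}\le\frac{(n+1)W_n}{s-6u}+2^{n+1}e^{-2u^2/n}.
\]
\end{lemma}

\begin{proof}
Let $\cA_1,\dots,\cA_k$ be pairwise incomparable families satisfying the condition in the definition of $H(n,d)$ or of $I(n,d)$. Let $\cB_i$ consist of those $A\in\cA_i$ with $\big||A|-n/2\big|\le u$. By Hoeffding's inequality, at most $2^{n+1}e^{-2u^2/n}$ sets are discarded in total. We ignore any $\cB_i$ that is empty.

In both cases $\diam\cB_i\le d+2u$. This is clear in the first case, and in the second we have
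\[
|A\triangle B|=|A|+|B|-2|A\cap B|\le n+2u-s\qquad\text{for }A,B\in\cB_i .
\]
Let $\cC_i=\con(\cB_i)$. If $X\in\cC_i$, then $A\subseteq X\subseteq B$ for some $A,B\in\cB_i$, and so $|X\triangle A|\le|B|-|A|\le2u$. Hence $\diam\cC_i\le d+6u$. By Theorem~\ref{geo} and Lemma~\ref{budget},
\[
(s-6u)\sum_i|\cB_i|\le\sum_i(n-\diam\cC_i)\,|\cC_i|\le\sum_i|\partial\cC_i|\le(n+1)W_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
For (a), let $c=s/\sqrt n$, so that $c\to\infty$ and $\frac nsW_n=\Theta(2^n/c)$.

We begin with the upper bounds. If $m_i\le2^d$, then $\varphi(m_i)\ge sm_i$. At most two families are omitted from the sum in \eqref{eq:upper}, so for all $0\le d<n$,
\begin{equation}\label{eq:L}
L(n,d)\le\frac{2\lceil n/2\rceil}{n-d}\,W_n+2^{d+1}.
\end{equation}
Here $2^{d+1}=2^{n+1-s}=o(W_n)$, which gives the bound on $L(n,d)$. For $H(n,d)$ and $I(n,d)$ we apply Lemma~\ref{window} with $u=s/\sqrt c$. Then $u=o(s)$, and $2^{n+1}e^{-2u^2/n}=2^{n+1}e^{-2c}=o(2^n/c)$, as required.

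For the lower bounds, fix $\eps\in(0,1/10]$. If $s>(1-\eps)n$, let each set of size $\lceil n/2\rceil$ form a family on its own. These families satisfy all three conditions, and their total size is $W_n\ge(1-\eps)\frac nsW_n$. If $s\le(1-\eps)n$, then Lemma~\ref{pieces} applies for large $n$, as $Kn/s=o(\sqrt n)$ and so a suitable interval $J$ exists. By (ii), each piece has at most $2^d$ members and diameter at most $d$, and any two of its members share at least $s/2$ elements. By (iii), the total size is at least $(1-4\eps)\frac nsW_n$. As $\eps$ was arbitrary, this proves (a).

For (b), apply Lemma~\ref{pieces} with $\eps=1/10$ and with $s'=\max\{s,\lceil10K\sqrt n\rceil\}$ in place of $s$. A suitable $J$ exists because $Kn/s'\le\sqrt n/10$. As $s'\ge s$, the pieces satisfy all three conditions. As $s'=O(\sqrt n)$, their total size is $\Omega(2^n)$.

Finally, suppose that $s=o(\sqrt n)$. The families counted by $H(n,d)$ and $I(n,d)$ are uncomplemented, so Theorem~\ref{hilton} gives the upper bound $2^{n-1}$. The single family $\{A:|A|\ge(n+s)/2\}$ satisfies both conditions and has $(1-o(1))2^{n-1}$ members.
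\end{proof}

\section{Proof of Theorem \ref{prod}}\label{sec:prod}

Both bounds follow from Theorem~\ref{main}. Let $\mu=nW_n/(k\log k)$. Then $\mu\ge W_n/k\to\infty$, and
\[
\log(2^n/\mu)=\log k+O(\log n)=(1+o(1))\log k .
\]

\begin{proof}[Proof of Theorem \ref{prod}]
Fix $\eta\in(0,1/4)$ and let $m=\lfloor(1-2\eta)\mu\rfloor$. Since $\sqrt n=o(\log k)$, for large $n$ we have
\[
km\big(\log(2^n/m)+C\sqrt n\big)\le(1-\eta)nW_n ,
\]
where $C$ is the constant from Theorem~\ref{main}(b). That theorem then gives $\pi(n,k)\ge m^k$.

Conversely, let $m_1,\dots,m_k$ be the sizes of non-empty pairwise incomparable families. Call $i$ \emph{large} if $m_i>2^n/k^{1-\eta}$. The families are disjoint, so there are at most $k^{1-\eta}$ large indices. Every other index satisfies $\log(2^n/m_i)\ge(1-\eta)\log k$, so by Theorem~\ref{main}(a) the sum of the corresponding $m_i$ is at most $(1+o(1))k\mu/(1-\eta)$.

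Replacing $m_i$ by $1$ for each large $i$ changes the geometric mean by a factor of at most $2^{nk^{-\eta}}=1+o(1)$. The AM--GM inequality now gives
\[
\Big(\prod_{i=1}^km_i\Big)^{1/k}\le(1+o(1))\Big(\frac{\mu}{1-\eta}+k^{-\eta}\Big)=(1+o(1))\frac{\mu}{1-\eta}.
\]
As $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}

We close with an example, and with two questions that our results leave open. Let $d=\lfloor n/2\rfloor$. The product of $2^{[d]}$ with a middle layer gives pairwise incomparable families of diameter $d$ and total size $(\sqrt2+o(1))W_n$. By Theorem~\ref{three} the maximum is $(2+o(1))W_n$, which is asymptotically the size of two full middle layers.

The first question concerns the window $n-d=c\sqrt n$ with $c$ constant, where we have determined only the order of magnitude. Theorem~\ref{three} shows that $H(n,d)/2^n$ approaches $1/2$ as $c\to0$, where one family is asymptotically best. It behaves like $\sqrt{2/\pi}/c$ as $c\to\infty$, where many families are needed. We do not know the curve in between.

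The second concerns the second-order term for small $d$. If $d\to\infty$ and $d=o(n)$, then \eqref{eq:L} and the product construction give
\[
\Big(\frac12-o(1)\Big)\frac dn\le\frac{L(n,d)}{W_n}-1\le(1+o(1))\frac dn ,
\]
and it would be interesting to remove the factor of $2$.

\end{document}
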